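\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{STEP}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gyr}{gyr}
\newcommand{\pt}[1]{\par\smallskip\noindent{\bf #1.}}

\begin{document}

\title[The one-dimensional forgetful polymer]{The ballistic transition and the size exponent\\ of the one-dimensional forgetful polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakly self-avoiding walk on $\Z$ in which a self-intersection at times $i<j$ costs energy $\beta(j-i)^{-p}$. Caracciolo, Parisi and Pelissetto predicted that a path of length $n$ has size $n$ for $p\le1$, size $n^{2-p}$ for $1<p<\frac32$, and size $n^{1/2}$ for $p\ge\frac32$. For every $\beta\in(0,\infty)$ we prove that: (1) for $p<1$ the polymer is ballistic and its endpoint obeys a central limit theorem; (2) for $p>1$ any positive speed is exponentially unlikely; (3) for $1\le p\le\frac32$ the diameter and the radius of gyration are at least $n^{2-p-o(1)}$ for all $n$, and equal $n^{2-p+o(1)}$ along a subsequence. Hence the size exponent, defined as a lower limit, has the predicted value $2-p$. We do not prove that this lower limit is a limit. The proofs use no expansion in $\beta$ or $p$. They are based on cutting paths into bridges and reassembling the pieces with random spacers.
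\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The forgetful polymer}

A \emph{path} of length $|\om|=n$ is a sequence $\om=(\om_0,\dots,\om_n)$ in $\Z$ with $\om_0=0$ and steps $\pm1$. For $\beta\in(0,\infty)$ and $p\ge0$, the \emph{forgetful} (or \emph{elastic}) \emph{polymer} is the law on paths of length $n$ given by\footnote{The monomers sit at the times $1,\dots,n$. Counting time $0$ as well amounts to replacing $n$ by $n+1$.}
\begin{equation}
\Q_n(\om)=\frac{e^{-H(\om)}}{Z_n},\qquad H(\om)=\beta\sum_{1\le i<j\le n}\frac{\1\{\om_i=\om_j\}}{(j-i)^p}.
\end{equation}
We write $\E_n$ for expectation under $\Q_n$. Besides the endpoint $\om_n$, we consider the diameter and the radius of gyration,
\[
\diam(\om)=\max_{1\le i,j\le n}|\om_i-\om_j|,\qquad \gyr(\om)=\Big(\frac1{2n^2}\sum_{i,j=1}^n(\om_i-\om_j)^2\Big)^{1/2}\le\diam(\om).
\]

For $p=0$ this is the Domb--Joyce model, which is ballistic \cite{GH} and satisfies a central limit theorem \cite{Ko}. For its continuum version, the Edwards model, van der Hofstad, den Hollander and K\"onig \cite{HHK} found the large deviation rate function of the endpoint, including the price of turning back. These results use the Markov property of the local times in the space variable. For $p>0$ the energy is no longer a function of the local times, and turning back becomes cheap. On the basis of a variational calculation and simulations, Caracciolo, Parisi and Pelissetto \cite{CPP} predicted that the polymer has size $n^{\nu_p}$, where
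\begin{equation}\label{nup}
\nu_p=\begin{cases}1,&p\le1,\\ 2-p,&1\le p\le\frac32,\\ \frac12,&p\ge\frac32.\end{cases}
\end{equation}
See \cite{HK} and \cite[Chapter 5]{dH} for accounts of this conjecture.

Two perturbative regimes have been treated. Kennedy \cite{Ke} proved ballistic behavior for $p<1$ and large $\beta$. Van der Hofstad, den Hollander and Slade \cite{HHS} proved diffusive behavior for $p>\frac32$ and small $\beta$ with the lace expansion. We are not aware of any result on the exponent in the anomalous regime $1<p<\frac32$.\footnote{Walks with a long-range repulsion that is a polynomial in $\om_j-\om_i$ are studied in \cite{PSS,SS}. There the steps form a ferromagnetic spin system, a structure that is not available for a contact interaction.}

\subsection{Main results}

All results hold for every $\beta\in(0,\infty)$. The first one covers the ballistic phase.

\begin{theorem}[Ballistic phase]\label{thm1}
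Let $0<p<1$. There are $A,\mu,\sigma\in(0,\infty)$ and $v\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] $Z_n\sim A\mu^n$ as $n\to\infty$.
\item[(ii)] Under $\Q_n$, the law of $(|\om_n|-vn)/\sigma\sqrt n$ tends to the standard normal law.
\end{enumerate}
\end{theorem}

The second one identifies the anomalous exponent in Fig.~1.

\begin{theorem}[Size exponent]\label{thm2}
Let $1\le p\le\frac32$.
\begin{enumerate}
\item[(i)] For any $\eps\in(0,\frac12)$ and all large $n$, $\Q_n(\gyr<n^{2-p-\eps})\le\exp(-n^{\eps/3})$.
\item[(ii)] There is a sequence $n_k\to\infty$ such that, for any $\eps>0$ and all large $k$, $\Q_{n_k}(\diam>n_k^{2-p+\eps})\le2\exp(-\log^2n_k)$. Consequently,
\begin{equation}\label{main}
\liminf_{n\to\infty}\frac{\log\E_n(\gyr)}{\log n}=\liminf_{n\to\infty}\frac{\log\E_n(\diam)}{\log n}=2-p.
\end{equation}
\item[(iii)] For any $q>0$,
\[
\frac q{q+1}(2-p)\le\liminf_{n\to\infty}\frac{\log\E_n(|\om_n|^q)}{q\log n}\le2-p.
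\]
\end{enumerate}
\end{theorem}

\begin{center}
\setlength{\unitlength}{0.7cm}
\begin{picture}(11,5.8)(-1,-0.9)
\put(0,0){\vector(1,0){9.5}}\put(0,0){\vector(0,1){4.3}}
{\thicklines\put(0,3.5){\line(1,0){4}}\qbezier(4,3.5)(5,2.625)(6,1.75)}
\qbezier[25](6,1.75)(7.5,1.75)(9,1.75)
\qbezier[30](4,0)(4,1.75)(4,3.5)\qbezier[15](6,0)(6,.9)(6,1.75)
\put(3.9,-.7){$1$}\put(5.85,-.7){$\frac32$}\put(9.7,-.1){$p$}
\put(-.6,3.35){$1$}\put(-.6,1.6){$\frac12$}\put(-.2,4.5){$\nu_p$}
\end{picture}

\small Fig.\ 1. The exponent $\nu_p$. Theorems \ref{thm1}--\ref{thm2} concern the solid part.
\end{center}

The third one shows that the ballistic phase ends at $p=1$, however strong the repellence is.

\begin{theorem}[Zero speed]\label{thm3}
Let $p>1$. For any $\eps>0$, $\Q_n(\diam\ge\eps n)$ decays exponentially in $n$. Moreover, $\liminf_{n\to\infty}\log\E_n(\diam)/\log n\le\nu_p$.
\end{theorem}

Thus, for $1\le p\le\frac32$, the only possible exponent for the diameter or the radius of gyration is $2-p$. By (iii), the same is true for an exponent common to all moments of the endpoint. Several parts of the conjecture remain open: that the lower limits in \eqref{main} are limits for $p>1$, the sharp lower bound for a fixed moment of the endpoint, a positive speed at $p=1$ (where we obtain size $n^{1-o(1)}$), and diffusivity for $p>\frac32$ and large $\beta$.

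The value $2-p$ has the following explanation. If the polymer has size $R$, then its two halves interact with energy about $n^{2-p}/R$. This energy cannot be large, because in one dimension the halves can avoid each other at little cost. Nor can it be small on all scales: the polymer would then be diffusive, and $n^{2-p}/\sqrt n$ is not small when $p\le\frac32$. Our proofs follow these two statements. In particular, they do not require a description of the scaling limit.

The paper is organized as follows. Section \ref{sec2} collects facts about bridges and energies. Section \ref{sec3} contains two basic propositions: a bound on the partition function, and a bound on the weight of a turning point. Theorem \ref{thm1} and the lower bounds are proved in Section \ref{sec4}, and the upper bounds in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Section \ref{sec21} adapts the bridge decompositions of Hammersley and Welsh \cite{HW} and Kesten \cite{Kes} (see \cite{MS}) to our model. Section \ref{sec22} bounds the energy between two paths. Section \ref{sec23} shows how to cut a bridge, and introduces the correlation length. From now on $p>0$. The letters $c,C$ denote constants in $(0,\infty)$ that may depend on $\beta,p$ and may change from line to line.

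\subsection{Bridges and the renewal measure}\label{sec21}

We write $\om\om'$ for the concatenation of two paths, $\bar\om=-\om$ for the reflection, and $\om[s,t]=(\om_{s+i}-\om_s)_{0\le i\le t-s}$ for a \emph{segment}. Define $W\ge0$ by
\[
H(\om\om')=H(\om)+H(\om')+W(\om,\om').
\]
Since $Z_{m+n}\le Z_mZ_n$, the limit $\mu=\lim Z_n^{1/n}\in[1,2]$ exists and $Z_n\ge\mu^n$. The \emph{weight} of a path is $w(\om)=\mu^{-|\om|}e^{-H(\om)}$, and the weight of a set of paths is the sum of their weights. Then $w(\om\om')\le w(\om)w(\om')$ and $\Q_n\le w$. Put
\[
z_n=\mu^{-n}Z_n\ge1,\qquad \chi(n)=\sum_{m\le n}z_m,\qquad F(n)=1+\max_{m\le n}\log z_m .
\]
Then $F(n)=o(n)$, and $F(kn)\le kF(n)$ for $k,n\in\mathbb N$.

A path is \emph{positive} if $\om_i>0$ for all $i\ge1$. A \emph{bridge} is a positive path that ends at its maximum, and its \emph{height} $L$ is its endpoint. The empty path is a bridge. A time $1\le t<|\om|$ is a \emph{cut time} if $\{\om_i\colon1\le i\le t\}$ and $\{\om_i\colon i>t\}$ are disjoint. A non-empty bridge without cut times is \emph{irreducible}. Every bridge is in a unique way a concatenation of irreducible bridges, its \emph{factors}, and $w$ is multiplicative over the factors.

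For a path $a$ with first step $+1$, let $a^*$ be obtained by keeping the first step and reversing the order of the other steps. (The empty path is its own reversal.) This reverses the order of the monomers. It preserves $w$, maps bridges to bridges of the same height, and satisfies $(ab)^*=b^*a^*$. For positive paths $a,b$, the \emph{hairpin} with arms $a,b$ is the path $a\wedge b=a^*\bar b$. The energy between its arms is
\begin{equation}\label{V}
V(a,b)=W(a^*,\bar b)=\beta\sum_{i,j\ge1}(i+j-1)^{-p}\,\1\{a_i=b_j+1\},
\end{equation}
which can only increase when an arm is prolonged. Every path with first step $+1$ equals $a\wedge b$ for exactly one pair with $a$ non-empty: the \emph{tip} $|a|$ is the last time at which the path is at its maximum. Hence
\begin{equation}\label{Theta}
\chi(n)\le2\Theta(n)^2,\qquad\Theta(n)=w(\text{positive paths of length at most }n).
\end{equation}

Cut a positive path at its last maximum, cut the remainder at its last minimum, and so on. This writes it as $P_1\bar P_2P_3\cdots$, where the $P_k$ are bridges of strictly decreasing heights. We call them its \emph{branches}. The part after the $k$-th branch is, up to reflection, a positive path with maximum $L(P_{k+1})$.

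\begin{lemma}\label{kesten}
The irreducible bridges have total weight $1$.
\end{lemma}

\begin{proof}
For any $s>0$ the sum of $w(b)e^{-s|b|}$ over all bridges is finite, so the total weight is at most $1$. If it were less than $1$, then the set of all bridges would have a finite weight $S$. The decomposition into branches would give $\Theta(n)\le e^S$, contradicting \eqref{Theta} and $\chi(n)\ge n$.
\end{proof}

Let $P$, with expectation $E$, be the law of the infinite path $\om=a_1a_2\cdots$, where the $a_i$ are independent irreducible bridges with law $w$. For a bridge $b$,
\begin{equation}\label{renew}
w(b)=P(b=a_1\cdots a_k\text{ for some }k\ge0).
\end{equation}
In particular, the bridges of any given length have weight at most $1$.

We need an extension of $P$ to paths that are not positive. A \emph{head} is a non-empty path $\rho$ without cut times that ends at $\max_{i\ge1}\rho_i$. Let $\widehat P$ be the sum over all heads $\rho$ of $w(\rho)$ times the law of $\rho\om$ under $P$. The restriction of $\widehat P$ to positive paths is $P$.

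\begin{lemma}\label{DLR}
For any finite path $\rho$ and any measurable $\varphi\ge0$,
\[
\int\1\{\om\text{ begins with }\rho\}\,\varphi(\om[|\rho|,\infty))\,\widehat P(\d\om)=w(\rho)\int e^{-W(\rho,Z)}\varphi(Z)\,\widehat P(\d Z).
\]
\end{lemma}

\begin{proof}
A non-empty path $\tau$ that ends at $\max_{i\ge1}\tau_i$ is a head followed by a bridge. So, on the set of paths that begin with $\tau$ and afterwards stay strictly above its endpoint, $\widehat P$ is $w(\tau)$ times the law of $\tau\om$ under $P$. On both sides of the claim, let $\rho'$ be the part of the argument of $\varphi$ up to its first cut time at a level above $|\rho|$. Taking $\tau=\rho\rho'$ on the left and $\tau=\rho'$ on the right, we find that both sides equal $\sum_{\rho'}w(\rho\rho')E\varphi(\rho'\om)$.
\end{proof}

\subsection{Energy estimates}\label{sec22}

Let $I(\om)=\sum_{i,j\ge1}\1\{\om_i=\om_j\}$ be the sum of the squared local times. A path is \emph{$G$-regular} if each of its segments $\om'$ satisfies $I(\om')\le G|\om'|^p$. Put
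\[
\Gamma(n)=\max_{1\le m\le n}\ m^{1-p}\sum_{j\ge0\colon2^j\le m}2^{j(p-1)}F(2^j).
\]
We always have $F\le C\Gamma$, and for $p>1$ we also have $\Gamma\le CF$. If $F(n)=O(n^\theta)$, then $\Gamma(n)=O(n^{\max\{\theta,1-p\}}\log n)$, and the logarithm can be dropped when $\theta<1-p$.

\begin{lemma}\label{energy}
There is a $c_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\sum_{|\om|=n}w(\om)\exp(c_0I(\om)/n^p)\le e^{C\Gamma(n)}$.
\item[(ii)] The paths of length at most $n$ that are not $G$-regular have weight at most $n^3e^{C\Gamma(n)-c_0G}$.
\item[(iii)] If $\om$ is $G$-regular, $\om'$ is $G'$-regular, and both have length at most $n$, then $W(\om,\om')\le C\sqrt{GG'}\log(2n)$.
\item[(iv)] If $\om$ is $G$-regular and, in $\om\om'$, the $T\ge1$ monomers of $\om$ closest in time to $\om'$ do not meet $\om'$, then $W(\om,\om')\le C\sqrt{GI(\om')}\,T^{-p/2}$. The same holds for $\om'\om$.
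\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n\ge2$. For $2^j<n$, let $N_j$ be the number of pairs $i<k$ with $\om_i=\om_k$ that lie in the same dyadic time block of length $2^{j+1}$, but in different dyadic blocks of length $2^j$. Then $I=n+2\sum_jN_j$. Cutting the path into the blocks of length $2^j$, we get
\[
\sum_{|\om|=n}w(\om)\exp\big(\beta2^{-(j+1)p}N_j\big)\le\exp\big(\lceil n2^{-j}\rceil F(2^j)\big).
\]
Apply H\"older's inequality with the weights $2^{(j+1)p}/S$, where $S=\sum_{2^j<n}2^{(j+1)p}\in[n^p,Cn^p]$. The diagonal term $n$ is absorbed because $n^{1-p}\le\Gamma(n)$.

(ii) Sum over the length of the path and the position of an offending segment. Use (i) for the segment, and bound the weight of each of the other two parts by $e^{F(n)}$.

(iii--iv) Number the monomers of both paths starting from the junction, and group the pairs $(i,j)$ according to $\max\{i,j\}\in(r/2,r]$, $r=1,2,4,\dots$ By Cauchy--Schwarz, such a group contributes at most $Cr^{-p}(I_rI_r')^{1/2}$, where $I_r,I_r'$ are the values of $I$ for the first $r$ monomers of the two paths. In (iii) each term is at most $C\sqrt{GG'}$. In (iv) only $r\ge T$ occurs, and $I_rI'_r\le Gr^pI(\om')$.
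\end{proof}

\subsection{Cutting a bridge, and the correlation length}\label{sec23}

A bridge need not have cut times, but it can always be cut at its backtracks. Such cuts also play a central role in \cite{DH}. We call a bridge \emph{upward} and a reflected bridge \emph{downward}.

\begin{lemma}\label{cut}
Let $b$ be a bridge and let $y,h\in\mathbb N$.
\begin{enumerate}
\item[(i)] If $y<L(b)$, then $b=A\bar BA'$ with bridges $A,B,A'$ such that $L(A)\ge y\ge L(A)-L(B)\ge1$.
\item[(ii)] If $h\le L(b)$, then $b$ can be split into upward and downward pieces, each of which is \emph{long} (height in $[h,3h)$) or \emph{short} (height in $[0,h)$), as follows. The first and the last piece are long and upward. Two successive long pieces either are adjacent and have opposite directions, or have the same direction and are separated by one short piece of the opposite direction.
\end{enumerate}
\end{lemma}

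\begin{proof}
(i) Let $s$ be the last visit to $y$. Let $t$ be the last time at which the maximum over $[0,s]$ is attained, and $t'$ the last time at which the minimum over $[t,s]$ is attained. Cut at $t$ and $t'$.

(ii) We use induction on $|b|$. If $L(b)<3h$, then no cut is needed. Otherwise let $\Delta=\max_{t\le t'}(b_t-b_{t'})$. If $\Delta\ge h$, take a maximizing pair with first $t'$ and then $t$ as large as possible. Cutting at $t,t'$ gives $b=A\bar BA'$ with three bridges of height at least $\Delta$, and we split each of them. If $\Delta<h$, apply (i) with $y=2h$. Then $B$ is short and $L(A),L(A')\ge h$, and we split $A$ and $A'$.
\end{proof}

For $N\in(0,\infty)$ let $\Phi_x(N)=\sum_{L(b)=x}w(b)e^{-|b|/N}$, the sum being over bridges. This is supermultiplicative in $x$, so we may define the \emph{correlation length} $\xi(N)$ by
\begin{equation}\label{xi}
\frac1{\xi(N)}=-\lim_{x\to\infty}\frac{\log\Phi_x(N)}x,\qquad\text{and then}\qquad\Phi_x(N)\le e^{-x/\xi(N)}.
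\end{equation}
By \eqref{renew} and $|b|\ge L(b)$ we have $\Phi_x(N)\le e^{-x/N}$, so $0<\xi(N)\le N$. As a function of $1/N$, $1/\xi$ is an infimum of concave increasing functions. Hence $\xi$ is continuous and non-decreasing, and $\xi(N)/N$ is non-increasing.

\section{Two basic propositions}\label{sec3}

Section \ref{sec31} shows that little weight is gained by cutting a path in two. This is behind all our lower bounds on the size. Section \ref{sec32} compares the weight of a turning point with that of a straight junction. This is needed for the upper bounds.

\subsection{The partition function}\label{sec31}

\begin{prop}\label{propF}
If $p\ge1$, then $F(n)=n^{o(1)}$. If $p<1$, then $F(n)=O(n^\theta)$ for some $\theta\in(0,1-p)$.
\end{prop}

If fast bridges have small weight, then a path has few branches, as Hutchcroft \cite{Hu} observed for self-avoiding walk. We add the complementary observation that, if they have large weight, then a single fast bridge turns all the remaining branches into one bridge.

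\begin{proof}
Let $\theta=\limsup\log F(n)/\log n\in[0,1]$ and $\bar\theta=\max\{\theta,1-p\}$. It suffices to show that $\bar\theta>0$ implies $\theta<\bar\theta$. So assume $\bar\theta>0$, fix $\eta\in(0,\bar\theta/2)$ and $\theta'\in(\bar\theta,2)$, and for large $n$ put
\[
s=n^{1-\eta},\qquad K=2\lceil n^\eta\rceil,\qquad G=n^{\theta'},\qquad G'=n^{\theta'(1-\eta/2)}.
\]
Then $\Gamma(n)=o(G)$, $\Gamma(s)=o(G')$ and $KG'\ge G$. Let $h\ge1$ be the largest integer such that the bridges of length at most $s$ and height at least $h$ have weight at least $e^{-c_0G'/2}$. By Lemma \ref{energy}(ii), the $G'$-regular ones among them form a set $\mathcal X$ of weight at least $\frac12e^{-c_0G'/2}$.

\pt1 Let $\mathcal R$ be the set of $G$-regular positive paths of length at most $n$ and maximum at most $h$. For $\rho\in\mathcal R$ and $X\in\mathcal X$, the path $\rho X$ is a bridge of length at most $2n$. It determines $(\rho,X)$ once $|\rho|$ is known. By Lemma \ref{energy}(iii) and \eqref{renew},
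\[
w(\mathcal R)\le Cn^2\exp\big(c_0G'/2+C\sqrt{GG'}\log n\big).
\]

\pt2 Consider the positive paths of length at most $n$. Those that are not $G$-regular have weight at most $1$. If a path has more than $K$ branches higher than $h$, then at least $K/2$ of its first $K$ branches have length at most $s$. By the maximality of $h$, such paths have weight at most
\[
(2n)^Ke^{-c_0G'K/4}(n+1)e^{F(n)}\le1.
\]
Each remaining path consists of at most $K$ branches followed by an element of $\mathcal R$ or its reflection. Hence $\Theta(n)\le2+(n+1)^Kw(\mathcal R)$. By \eqref{Theta}, $\theta\le\max\{\eta,\theta'(1-\eta/4)\}$. Now let $\theta'\downarrow\bar\theta$.
\end{proof}

\subsection{The weight of a hairpin}\label{sec32}

For $h\in(0,\infty]$ and $N\in(0,\infty)$, let $k_{h,N}(b)=e^{-L(b)/h-|b|/N}$. For a function $k$ of this form define, with sums over bridges,
\[
U(k)=\sum_bw(b)k(b),\qquad J(k)=\sum_{a,b}w(a)w(b)k(a)k(b)e^{-V(a,b)},\qquad Y(k)=\frac{J(k)}{U(k)}.
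\]
For $k=k_{\infty,N}$ we write $U(N),J(N),Y(N)$. We have
\begin{equation}\label{U}
1/U(k)=E(1-k(a_1)).
\end{equation}
So $U(N)$ is continuous, $U(N)/N$ is non-increasing, and $1\le Y(N)\le U(N)\le N+1$.

A bridge with law $wk/U(k)$ is obtained by rejecting each factor $a_i$ with probability $1-k(a_i)$ and keeping the factors before the first rejection. A larger $k$ gives a longer bridge. Hence, by \eqref{V},
\begin{equation}\label{mono}
J(k')/U(k')^2\le J(k)/U(k)^2\qquad\text{if }k\le k'.
\end{equation}

\begin{prop}\label{propY}
Let $p>1$ and assume that $F(n)=O(\log n)$. Then $Y(N)=N^{o(1)}$.
\end{prop}

\begin{proof}
Suppose that $\limsup\log Y(N)/\log N>\zeta>0$. Then there are arbitrarily large $M$ such that $Y(m)\le Y(M)(m/M)^\zeta$ for all $m\in[1,M]$. For such $M$, \eqref{mono} gives
\begin{equation}\label{record}
U(M)\ge Y(M)\ge M^\zeta,\qquad \frac mM\le\frac{U(m)}{U(M)}\le\Big(\frac mM\Big)^\zeta,\quad1\le m\le M.
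\end{equation}
We will string many hairpins together and obtain a weight that grows exponentially in the length. Let $K\ge4$ and $D\ge2$ be large integers that do not depend on $M$, with $K$ chosen first. By Lemma \ref{energy}(ii) there is a $G=C\log M$ such that the paths of length at most $2KM$ that are not $G$-regular have weight at most $M^{-10}$.

\pt1 \emph{The hairpins.} By the coupling behind \eqref{mono}, the pairs with $|b|\le m=M/K$ contribute to $J(M)$ at most
\[
e\,U(M)U(m)\,J(m)/U(m)^2=e\,U(M)Y(m)\le eK^{-\zeta}J(M).
\]
The pairs with $|b|>KM$ contribute at most $e^{-K/2}J(2M)\le4e^{-K/2}J(M)$. The same bounds hold with $a$ in place of $b$. The pairs in which $b$ has more than $U(M)\log^2M$ factors contribute at most $U(M)^2e^{-\log^2M}$. Let $\mathcal H$ be the set of $G$-regular hairpins $a\wedge b$, with bridges $a,b$ of lengths in $[M/K,KM]$, such that $b$ has at most $U(M)\log^2M$ factors. For $K$ and $M$ large, $w(\mathcal H)\ge J(M)/2$.

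\pt2 \emph{The connectors.} Put $D_1=D^{3/(p-1)}$ and $\psi=1/U(M)$. Call an irreducible bridge \emph{small} if it is $G$-regular and has length at most $M/D_1$. By \eqref{U} and \eqref{record}, $P(a_1\text{ is not small})\le3D_1\psi$. With $m_0=M(4D_1)^{-1/\zeta}$ we have $1/U(m_0)\ge4D_1\psi$, and therefore
\[
E(|a_1|;\,a_1\text{ is small})\ge D_1\psi m_0.
\]
Let $\mathcal S$ be the set of bridges with only small factors whose length reaches $DM$ with the last factor and not before. If independent factors conditioned to be small are added until the length reaches $DM$, then by Wald's identity their expected number is at most $2DM/(D_1\psi m_0)$. Since $\psi\to0$, Jensen's inequality gives
\[
w(\mathcal S)\ge(1-3D_1\psi)^{2DM/(D_1\psi m_0)}\ge c_D>0,
\]
with $c_D$ independent of $M$.

\pt3 \emph{The energy.} For $g_i\in\mathcal H$ and $S_i\in\mathcal S$, form the path $g_1\bar S_1\bar g_2S_2g_3\bar S_3\cdots$ with $r$ hairpins. Regard each hairpin as one block, and divide each connector into $D$ blocks with lengths in $[M/2,2M]$. A hairpin has $I\le CGM^p$. Since distinct factors occupy distinct levels, a connector block has $I\le4M\cdot G(M/D_1)^{p-1}=4GD^{-3}M^p$.

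Between two successive tips the path is a concatenation of three bridges in the same direction. So two monomers at the same site that do not belong to the same $g_i$ or $S_i$ are separated by a tip, and hence by a time of at least $M/K$. Two blocks at distance $j$ in the sequence of blocks, with values $I,I'$, therefore contribute at most $C(jM)^{-p}\sqrt{II'}$ to the energy between different $g_i$ and $S_i$. As $p>1$, this energy is at most
\[
CrG\big(D^{-p}+D^{-3/2}+D\cdot D^{-3}\big)\le CrG/D.
\]
The three terms come from the hairpin--hairpin, hairpin--connector and connector--connector pairs, and $C$ does not depend on $D$. Fix $D$ such that $CG/D\le\frac\zeta2\log M$.

\pt4 \emph{The multiplicity.} A tip is determined by the path and any time within $M/4K$ of the tip: it is the last maximum (or minimum) within $M/2K$ of that time. So each tip has at most $C_D$ possible positions given the previous one. Given the tips, the $g_i$ and $S_i$ are determined by the number of factors in the second arm of each $g_i$. Consequently,
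\[
\chi(C_DMr)\ge\Big(\frac{c_DJ(M)M^{-\zeta/2}}{C_DU(M)\log^2M}\Big)^r\ge2^r
\]
for all $r$, provided $M$ is large. This contradicts $F(n)=o(n)$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and of the lower bounds}\label{sec4}

In Section \ref{sec41} we show that for $p<1$ paths without cut times are rare, which reduces Theorem \ref{thm1} to renewal theory. Section \ref{sec42} contains the lower bounds in Theorem \ref{thm2}.

\subsection{Proof of Theorem \ref{thm1}}\label{sec41}

Let $0<p<1$, and let $\theta$ be as in Proposition \ref{propF}. Then $\Gamma(n)=O(n^{1-p})$.

\begin{step}\label{loops}
The paths of length $m$ with $\om_1=\om_m$ have weight at most $Ce^{-cm^{1-p}}$.
\end{step}

\begin{proof}
By Lemma \ref{energy}(i), there is a constant $K$ such that the paths with $I>Km$ have weight at most $e^{-m^{1-p}}$. Any other path visits at least $m^2/I\ge m/K$ sites. Let $m'=\lfloor m/8K\rfloor$. If $\om_1=\om_m$, then each visited site at distance more than $m'$ from both extremes is visited before and after the maximum, or before and after the minimum. For large $m$ this gives at least $m/2K$ self-intersections between different time blocks of length $m'$. Cutting the path into these blocks bounds the weight by $\exp(CF(m)-\beta m^{1-p}/2K)$.
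\end{proof}

A pair $(i,j)$ with $\om_i=\om_j$ \emph{covers} the time $t$ if $1\le i\le t<j$. Call $t\in[1,n)$ \emph{good} if it is not covered by any pair with $j-i>k$.

\begin{step}\label{good}
If $k$ is a large constant, then the paths of length $n$ with fewer than $n/2$ good times have weight at most $Ce^{-n^c}$.
\end{step}

\begin{proof}
Choose $\eps\in(0,1-p)$ with $(1+\eps)\theta<1-p$, and $k$ so large that $\sum_{l\ge0}(2^lk)^{-\eps}<\frac13$. For a path as in the statement, there is an $m=2^lk\le n$ such that the pairs with $j-i\in(m,2m]$ cover at least $m^{-\eps}n$ times. A maximal disjoint family of the corresponding intervals $[i,j]$ has at least $r=\lceil n/7m^{1+\eps}\rceil$ members. Sum over the positions of $r$ of them. Use Step \ref{loops} on these intervals, and $F(x)\le Cx^\theta$ with concavity on the $r+1$ gaps. For fixed $m$, and $k$ large, the weight is at most
\[
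\binom n{2r}\big(Ce^{-cm^{1-p}}\big)^re^{Crm^{(1+\eps)\theta}}\le e^{-crm^{1-p}}\le e^{-cn^{1-p-\eps}}.\qedhere
\]
\end{proof}

\begin{step}\label{nocut}
The paths of length $n$ without cut times have weight at most $Ce^{-n^c}$.
\end{step}

\begin{proof}
We argue as in Kesten's pattern theorem \cite{Kes}. By Step \ref{good} and symmetry, it suffices to consider the set $\mathcal N$ of paths without cut times that have at least $n/2$ good times and satisfy $\om_1<\om_n$.

\pt1 Let $t\in(k,n-k)$ be good. The sets of sites visited at the times $1,\dots,t$ and at the times $t+1,\dots,n$ are intervals, and their common sites are visited only during $(t-k,t+k]$. So $\om_1$ lies below the second interval and $\om_n$ lies above the first. It follows that the monomers up to time $t$ above $\om_t$, and the monomers after time $t$ below $\om_{t+1}$, sit at common sites. Hence they all have times in $(t-k,t+k]$.

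Replace the step from $t$ to $t+1$ by $2k+1$ upward steps. Then $t+k$ becomes a cut time. The only new self-intersections are between the inserted monomers and the at most $2k$ monomers just mentioned. So the weight is multiplied by at least $(\mu e^\beta)^{-2k}$, and the good times at distance more than $2k$ from $t$ remain good.

\pt2 For each $\om\in\mathcal N$ fix $\lfloor n/10k\rfloor$ good times in $(k,n-k)$ at mutual distances more than $2k$, and carry out the replacement at any $r$ of them. An old time at distance at least $k$ from all these $r$ times remains covered. So the new path has at most $4kr$ cut times, and it arises in at most $2^{4kr+r}$ ways. Therefore
\[
\binom{\lfloor n/10k\rfloor}r\,w(\mathcal N)\le C_k^r\,z_{n+2kr}.
\]
Taking $r=\lfloor\delta n\rfloor$ with $\delta$ small, we see that $w(\mathcal N)$ is exponentially small.
\end{proof}

\begin{step}
Theorem \ref{thm1} holds.
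\end{step}

\begin{proof}
By Step \ref{nocut}, $|a_1|$ has all moments. Since $P(|a_1|=1)>0$, the weight $q_m$ of the bridges of length $m$ tends to $1/E|a_1|$. Split a path that has a cut time at its first and its last cut time. Up to reflection, it consists of a head, a bridge, and a non-empty positive path without cut times. Each such triple occurs exactly once, and the weights multiply. By Step \ref{nocut}, the first and the third part have finite total weight. Dominated convergence gives (i), and shows that the lengths of these two parts are tight under $\Q_n$.

It remains to prove (ii) for $\om_m$ under $P$ conditioned on $m$ being a cut time. Let $T$ be the first cut time after $m-m^{1/4}$. The conditioned law of $\om[0,T]$ has density $\1\{T\le m\}q_{m-T}/q_m$ with respect to the unconditioned law. This density tends to $1$ in probability, and $|\om_m-\om_T|\le m^{1/4}$ when $T\le m$. So (ii) follows from the central limit theorem for renewal-reward processes, with
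\[
v=\frac{EL(a_1)}{E|a_1|},\qquad\sigma^2=\frac{E\big((L(a_1)-v|a_1|)^2\big)}{E|a_1|}.
\]
Both $(0,1)$ and $(0,1,2,1,2)$ are irreducible bridges, so $0<v<1$ and $\sigma>0$.
\end{proof}

\subsection{The lower bounds in Theorem \ref{thm2}}\label{sec42}

Let $1\le p\le\frac32$. By Proposition \ref{propF}, $\Gamma(n)=n^{o(1)}$. So Lemma \ref{energy}(i) gives $\Q_n(I>n^{p+\eps/2})\le\exp(-n^{\eps/3})$ for large $n$. By Cauchy--Schwarz, a set of at most $n^2/4I$ sites carries at most $n/2$ monomers. Applying this to the sites closest to the center of mass, we get $\gyr\ge cn^{2-p-\eps/2}$ whenever $I\le n^{p+\eps/2}$. This proves (i).

Let $r=\frac12n^{2-p-\eps}$ and $M=\max_i\om_i$. By (i) and symmetry, $\Q_n(M\ge r)\ge\frac13$ for large $n$. Reflect the part of the path after its last maximum. This does not increase $H$, it moves the endpoint to $2M-\om_n\ge M$, and it is injective for a given value of $\om_n$. Hence, for any $y\ge1$,
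\[
\tfrac13\le\Q_n(|\om_n|>y)+(2y+1)\,\Q_n(\om_n\ge r).
\]
With $y=r^{q/(q+1)}$ we get $\E_n(|\om_n|^q)\ge cy^q$, which is the lower bound in (iii).\qed

\section{Proof of the upper bounds}\label{sec5}

The upper bounds are trivial for $p=1$, so let $p>1$ throughout this section. They will follow from:

\begin{prop}\label{propxi}
$\liminf_{N\to\infty}\log\xi(N)/\log N\le\nu_p$.
\end{prop}

We suppose that $\xi$ grows faster, and construct random bridges whose heights are so spread out that the paths on their two sides hardly interact. Joining paths by such bridges leads to a diffusive bound on $\xi$, and hence to a contradiction. The difficulty is that the construction may lose only a factor $N^{o(1)}$ in weight. Section \ref{sec51} bounds the loss caused by a cut, Section \ref{sec52} constructs the random bridges, Section \ref{sec53} derives the contradiction, and Section \ref{sec54} completes the proofs of the theorems.

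We put
\[
\Upsilon(N)=\log N\,\sup_{M\le N}Y(M)^2\le CN^3,\qquad\Lambda(N)=F(N)\log^3N=N^{o(1)}.
\]
The exponent $\nu_p=\max\{2-p,\frac12\}$ enters through the elementary bound
\begin{equation}\label{sum}
\sum_{1\le i\le N}\ \sum_{j\ge1}(i+j-1)^{-p}\le CN^{\nu_p}.
\end{equation}

\subsection{Junctions and fast renewals}\label{sec51}

For $h\in\mathbb N$ let $u_h(N)=\sum_{L(b)<h}w(b)e^{-|b|/N}$, the sum being over bridges, and let $u_h=u_h(\infty)$. By the renewal property, the same sum over $L(b)\in[jh,(j+1)h)$ is at most $u_h(N)$. Hence
\begin{equation}\label{uh}
u_{jh}(N)\le ju_h(N),\qquad U(k_{h,N})\le2u_h(N).
\end{equation}
Let $\mathcal G_h$ be the set of paths of the form $f\bar Bf'$, where $f,B,f'$ are bridges of height at most $h$. A path is counted only once, even if it has several such representations.

\begin{lemma}\label{junction}
For $N\ge3$ and $h\le3N$, $\ \sum_{g\in\mathcal G_h}w(g)e^{-|g|/N}\le C\Upsilon(N)u_h(N)$.
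\end{lemma}

In the proof a hairpin weight is offset against a renewal factor. A cancellation of this kind is also used by Lu \cite{Lu} for planar self-avoiding walk.

\begin{proof}
\pt1 Let $Y^*=\sup_{M\le N}Y(M)$. We claim that $Y(k)\le4Y^*$ for $k=k_{\ell,N}$ and any $\ell$. Choose $M\le N$ with $U(M)=U(k)$, and let $k'=k\,k_{\infty,M}$. Then $U(k')\ge U(k)/2$ by \eqref{U}, and $J(k')\le J(M)$. Now \eqref{mono} gives $J(k)\le4J(M)$, which is the claim.

\pt2 The $g\in\mathcal G_h$ that are bridges contribute at most $u_{3h}(N)$. For any other $g=f\bar Bf'$, the bridge $B$ is non-empty and $\min\{L(f),L(f')\}\le L(B)$. Moreover,
\[
w(g)\le w(f)w(B)w(f')e^{-V(f^*,B)-V(B^*,f')}.
\]
Consider the triples with $L(f)\le L(B)$ and $L(B)\in[\ell,2\ell)$, where $\ell$ is a power of $2$. Summing over the ways to write $B=bab'$, with $b,b'$ bridges and $a$ irreducible, we have
\[
\sum_{B=bab'}e^{-L(b)/\ell}\big(1-e^{-L(a)/\ell}\big)=1-e^{-L(B)/\ell}\ge\tfrac12 .
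\]
Insert this bound, and use $V(f^*,B)\ge V(f^*,b)$ and $V(B^*,f')\ge V(b'^*,f')$. The sum then factorizes. The pair $(f,b)$ gives at most $e^2J(k_{\ell,N})$, the factor $a$ gives at most $1/U(k_{\ell,N})$, and the pair $(b',f')$ gives at most $e^2J(k_{h,N})$. By part 1 and \eqref{uh}, the product is at most $C(Y^*)^2u_h(N)$. The triples with $L(f')\le L(B)$ are treated in the same way, with the roles of $(f,b)$ and $(f',b')$ interchanged. Finally, sum over the $O(\log N)$ values of $\ell$.
\end{proof}

Under $P$, let $T_h$ be the first cut time at a level at least $h$, and let $L_h=\om_{T_h}$. The next lemma says that the speed described by $\xi$ is realized under $P$ with a probability that is not too small.

\begin{lemma}\label{fast}
For all large $N$ and all integers $1\le h\le\xi(N)$,
\[
P\big(L_h<10h,\ T_h\le N\log^2N\big)\ge c/\Upsilon(N).
\]
\end{lemma}

\begin{proof}
\pt1 A \emph{core} is a bridge $K$ with height in $(h,9h)$. Put $\varrho(K)=\min\{1,L(a)/h\}\min\{1,L(a')/h\}$, where $a$ and $a'$ are the first and the last factor of $K$, and let
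\[
\mathcal K=\sum_{\text{cores }K}\varrho(K)w(K)e^{-|K|/N}.
\]
For a bridge $b$ with height in $[3h,9h)$, the sum of $\varrho(K)$ over all ways to write $b=fKf'$, with $K$ a core and $f,f'$ bridges of height less than $h$, is at least $1$.

\pt2 For each bridge of height $x\ge3h$, fix one splitting as in Lemma \ref{cut}(ii), with $3h$ in place of $h$. It has $m\ge x/12h$ long pieces. Insert the bound of part 1 for each of them. The segment between two successive cores belongs to $\mathcal G_{3h}$, up to reflection. The bridge and all the choices made are determined by the initial $f$, the final $f'$, the cores with their directions, and the segments between the cores. By Lemma \ref{junction} and \eqref{uh},
\[
\Phi_x(N)\le u_h(N)^2\sum_{m\ge x/12h}\mathcal K^m\big(C\Upsilon(N)u_h(N)\big)^{m-1}.
\]
Let $x\to\infty$ and use \eqref{xi} with $\xi(N)\ge h$. This gives $C\Upsilon(N)u_h(N)\mathcal K\ge e^{-12}$.

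\pt3 By \eqref{renew}, $u_h(N)\mathcal K$ is the expectation of the sum of $\varrho(a_i\cdots a_j)e^{-|a_1\cdots a_j|/N}$ over all $i\le j$ such that $L(a_1\cdots a_{i-1})<h$ and $a_i\cdots a_j$ is a core. In each term, $L(a_1\cdots a_j)\in(h,10h)$. So the sum vanishes unless $L_h<10h$, the exponentials are at most $e^{-T_h/N}$, and the factors $\varrho$ add up to at most $100$. Hence $E(e^{-T_h/N};L_h<10h)\ge c/\Upsilon(N)$. Since $\Upsilon(N)\le CN^3$, the event $\{T_h>N\log^2N\}$ makes a negligible contribution.
\end{proof}

Given $N$, write $\Lambda=\Lambda(N)$ and $\Upsilon=\Upsilon(N)$. Call a path \emph{tame} if it is $\Lambda$-regular and each of its non-empty segments $b$ that is a bridge satisfies $L(b)\le\Lambda\xi(|b|)$. By \eqref{xi}, the bridges of length $t$ that violate the last inequality have weight at most $te^{1-\Lambda}$. Together with Lemma \ref{energy}(ii) and its proof, this gives for large $N$
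\begin{equation}\label{tame}
w(\text{paths of length at most $N$ that are not tame})\le e^{-\log^2N}.
\end{equation}
Since $\xi(t)\le\xi(M)\max\{1,t/M\}$, any bridge $b$ that is a segment of a tame path satisfies, for $j\ge1$,
\begin{equation}\label{slow}
L(b)\ge\Lambda^{j+1}\xi(M)\quad\Longrightarrow\quad|b|\ge\Lambda^jM.
\end{equation}
Let $\mathcal B(h,M)$ be the set of possible values of $\om[0,T_h]$ that are tame, have height less than $10h$, and have length at most $M\log^2M$. For large $M\le N/\Lambda$ these lengths are at most $N/3$, and Lemma \ref{fast} and \eqref{tame} give
\begin{equation}\label{B}
w(\mathcal B(h,M))\ge c/\Upsilon,\qquad1\le h\le\xi(M).
\end{equation}

\subsection{Random spacers}\label{sec52}

We write $\P$ for the law of auxiliary random paths. A random bridge $X$ is \emph{$\kappa$-admissible} if, for every sequence $a_1,a_2,\dots$ of irreducible bridges,
\begin{equation}\label{adm}
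\sum_{k\ge0}\frac{\P(X=a_1\cdots a_k)}{w(a_1\cdots a_k)}\le\kappa.
\end{equation}
The concatenation of a $\kappa$-admissible bridge and an independent $\kappa'$-admissible bridge is $\kappa\kappa'$-admissible. An \emph{$(N,\kappa,\pi)$-spacer} is a $\kappa$-admissible random bridge $X$ such that
\[
\max_x\P(L(X)=x)\le\pi,\qquad\text{and surely}\quad|X|\le N,\quad L(X)\le11\xi(N),\quad I(X)\le9\Lambda(N)N^p .
\]
The next proposition passes from one scale to a larger one. It is essential that $\kappa$ appears only to the first power.

\begin{prop}\label{spacer}
There is a $C_1$ such that the following holds for all large $n$ and all $N\ge9n$. If an $(n,\kappa,\pi)$-spacer with $\pi\le N^{-\nu_p}$ exists, then so does an $(N,\kappa',\pi')$-spacer with
\[
\kappa'=\kappa\,(\Upsilon(N)\Lambda(N))^{C_1},\qquad\pi'=\pi\,\Lambda(N)^{C_1}\xi(n)/\xi(N).
\]
\end{prop}

\begin{proof}
Let $X$ be the given spacer. Put
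\[
d=\lceil\Lambda^3\xi(n)\rceil,\qquad\delta=\lceil\Lambda^5\rceil d,\qquad h=\lfloor\xi(N/\Lambda)/10\rfloor .
\]
Note that $\xi(N)\le10\Lambda(h+1)$. If $h<3\delta$, then $\xi(N)\le\Lambda^{10}\xi(n)$ and $X$ itself will do. So assume that $h\ge3\delta$, and choose $n'\in[n,N/\Lambda]$ with $\xi(n')=2d$.

The new spacer will be $RXB'$, where $R$ is a positive path with a well spread-out endpoint and $B'$ is a high bridge. In parts 1--4 we show that there are enough paths $R$, by cutting them out of a path with law $P$.

\pt1 \emph{The initial parts.} A time $t$ is a \emph{$d$-record} of a path if some segment ending at $t$ is a bridge of height $d$. For $y\in d\Z$, let $\mathcal R_y$ be the set of tame positive paths $R$, of length at most $N/3$, maximum less than $10h$ and endpoint in $[y,y+d)$, such that $s=|R|$ is the one and only $d$-record with
\[
R_s\ge y,\qquad R_i>R_s\ \text{ for }s<i\le|R|.
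\]
This definition has the following consequence.
\begin{equation}\label{unique}
\parbox{0.8\textwidth}{An infinite path has at most one initial segment in $\mathcal R_y$ after which it stays strictly above the endpoint of that segment.}
\end{equation}

\pt2 \emph{The final parts.} A time $s\ge0$ is a \emph{$\delta$-cut} of an infinite path $Z$ if $Z[0,s]$ is a bridge and some segment starting at $s$ is a bridge of height $\delta$. The levels of successive $\delta$-cuts are strictly increasing. Let $\gamma(Z)=\min\{1,Z_s/d\}$, where $s$ is the first positive $\delta$-cut, and let $\gamma(Z)=1$ if there is none.

Let $s$ be a $\delta$-cut of $Z$, and let $s'>s$ with $Z_{s'}-Z_s<\delta$. Then $s'$ is a $\delta$-cut of $Z$ if and only if $s'-s$ is a $\delta$-cut of $Z[s,\infty)$. So $d\,\gamma(Z[s,\infty))$ is the rise from $s$ to the next $\delta$-cut of $Z$, truncated at $d$. Hence, with sums over the $\delta$-cuts $s$ of $Z$,
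\begin{equation}\label{gaps}
\sum_{s\colon Z_s<21d}\gamma(Z[s,\infty))\le22,\qquad\sum_{s\colon Z_s<d}\gamma(Z[s,\infty))\ge1\ \text{ if $0$ is a $\delta$-cut}.
\end{equation}

\pt3 \emph{The weight of the final parts.} Let $\mathcal D=\{b^*\colon b\in\mathcal B(2d,n')\}$. Each $D\in\mathcal D$ has height in $[2d,20d)$ and satisfies $I(D)\le\Lambda(\Lambda n')^p$. Let $\mathcal Z$ be the set of infinite paths $Z$ such that $0$ is a $\delta$-cut, $Z_i>-2d$ for all $i$, and $W(D,Z)\le1$ for all $D\in\mathcal D$. We claim that
\begin{equation}\label{future}
\int_{\mathcal Z}\gamma\,\d\widehat P\le C\Upsilon/u_d .
\end{equation}
Indeed, let $f$ be a bridge of height less than $d$, let $D\in\mathcal D$ and let $Z\in\mathcal Z$. Then $fDZ$ is positive, $|fD|$ is a $\delta$-cut of it at a level below $21d$, and $W(fD,Z)=W(D,Z)\le1$. The bridge $fD$ determines $D$, as its shortest final product of factors with height at least $2d$. Integrate the first inequality in \eqref{gaps} with respect to $P$ and use Lemma \ref{DLR}. This gives $e^{-1}u_d\,w(\mathcal D)\int_{\mathcal Z}\gamma\,\d\widehat P\le22$, and \eqref{future} follows from \eqref{B}.

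\pt4 \emph{The weight of the initial parts.} Let $r=\lfloor h/3\delta\rfloor$ and $x\in\{0,3\delta,\dots,3(r-1)\delta\}$. We claim that there is a $y(x)\in d\Z\cap[x,x+2\delta]$ with
\begin{equation}\label{past}
w(\mathcal R_{y(x)})\ge c\,\Upsilon^{-3}\Lambda^{-10}.
\end{equation}
Let $\om$ have law $P$, and work on the event $\{\om[0,T_h]\in\mathcal B(h,N/\Lambda)\}$, which has probability at least $c/\Upsilon$. The segment from the last visit to $x$ until the next visit to $x+2\delta$ is a bridge. Write it as $A\bar BA'$, using Lemma \ref{cut}(i) with the level $d$. Let $t$ and $t'$ be the times at which $A$ and $\bar B$ end.

Since $L(A)\ge d$, the time $t$ is a $d$-record of $\om$. Put $y=d\lfloor\om_t/d\rfloor\in[x,x+2\delta]$. Let $t_0\le t$ be the first $d$-record such that $\om_{t_0}\ge y$ and $\om_i>\om_{t_0}$ for $t_0<i\le t$. Then $R=\om[0,t_0]$ belongs to $\mathcal R_y$. The bridge of height $d$ that ends at $t$ starts below level $y$, and hence before $t_0$. So $f=\om[t_0,t]$ is a bridge of height less than $d$.

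The path $Z=\om[t',\infty)$ stays above $-d$, and $0$ is a $\delta$-cut of it because $L(A')\ge2\delta-d$. For any $\delta$-cut $s$ of $Z$ with $Z_s<d$, put $f'=Z[0,s]$ and $Z^\circ=Z[s,\infty)$. Then
\[
\om=R\,g\,Z^\circ,\qquad g=f\bar Bf'\in\mathcal G_{2\delta},\quad|g|\le N.
\]
We check that $Z^\circ\in\mathcal Z$. Only the energy condition needs an argument. The path $Z^\circ$ begins with a bridge of height $\delta\ge\Lambda^4\xi(n')$, which lies within the tame path $\om[0,T_h]$. By \eqref{slow}, this bridge has length at least $\Lambda^3n'$. In $DZ^\circ$, neither this bridge nor the part of $\om$ after $T_h$ meets $D$. So Lemma \ref{energy}(iv) gives
\[
W(D,Z^\circ)\le C\Lambda(\Lambda n')^{p/2}(\Lambda^3n')^{-p/2}=C\Lambda^{1-p}\le1 .
\]
Different values of $s$ give different paths $g$. By the second inequality in \eqref{gaps} and Lemma \ref{DLR},
\[
\frac c\Upsilon\le\sum_{y\in d\Z\cap[x,x+2\delta]}w(\mathcal R_y)\sum_{g\in\mathcal G_{2\delta},\,|g|\le N}w(g)\int_{\mathcal Z}\gamma\,\d\widehat P .
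\]
By Lemma \ref{junction} and \eqref{uh}, the sum over $g$ is at most $C\Upsilon\Lambda^5u_d$. The factor $u_d$ cancels against the one in \eqref{future}. There are at most $C\Lambda^5$ values of $y$, so \eqref{past} follows.

\pt5 \emph{The new spacer.} Choose $x$ uniformly from its $r$ values, and then $R\in\mathcal R_{y(x)}$ with probability proportional to $w$. Choose $B'\in\mathcal B(10h,N/\Lambda)$ with probability proportional to $w$. By \eqref{B}, $B'$ is $C\Upsilon$-admissible. Let $R,X,B'$ be independent. Since $L(B')\ge10h>\max R$, the path $RXB'$ is a bridge. Its length is at most $N$, and its height is at most $102h\le11\xi(N)$. Since $\sqrt I$ is subadditive under concatenation and $N\ge9n$, it satisfies $I\le9\Lambda N^p$.

The endpoint of $R$ lies in $[x,x+3\delta)$, and $0\le L(X)\le d$. So each value of $L(RXB')$ has probability at most $2\pi/r$.

The path $R$ ends with a bridge of height $d$. This bridge does not meet $X$, and by \eqref{slow} it has length at least $\Lambda^2n$. So Lemma \ref{energy}(iv) gives $W(R,X)\le C\Lambda^{1-p}\le1$. Given $R$ and $B'$, a monomer of $R$ and a monomer of $B'$ meet for at most one value of $L(X)$. By \eqref{sum}, the expected energy between $R$ and $B'$ is at most $C\pi N^{\nu_p}\le C$. Hence, with probability at least $\frac12$,
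\begin{equation}\label{ok}
w(RXB')\ge c\,w(R)w(X)w(B').
\end{equation}
Let $X'$ be $RXB'$ conditioned on \eqref{ok}. Each value of $L(X')$ has probability at most $4\pi/r\le\pi'$.

It remains to check \eqref{adm}. Fix $\om=a_1a_2\cdots$ and $x$. If $RXB'=a_1\cdots a_k$, then $\om$ stays strictly above the endpoint of $R$ after time $|R|$. By \eqref{unique}, there is at most one such $R\in\mathcal R_{y(x)}$. The rest of $\om$ is a concatenation of irreducible bridges, of which $XB'$ is an initial product. Since $XB'$ is $C\kappa\Upsilon$-admissible, the sum in \eqref{adm} for $X'$ is at most
\[
\frac Cr\sum_x\frac{\kappa\Upsilon}{w(\mathcal R_{y(x)})}\le C\kappa\Upsilon^4\Lambda^{10}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{propxi}}\label{sec53}
\setcounter{step}{0}

Suppose that, for some $\nu>\nu_p$,
\begin{equation}\label{hyp}
\xi(N)\ge N^\nu\qquad\text{for all large }N .
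\end{equation}
Then $\alpha=\limsup\log\xi(N)/\log N$ lies in $(\frac12,1]$. Fix $\eta>0$ with $(1+\eta)^2\nu_p<\nu$, and put $N_j=N_0^{(1+\eta)^j}$ with $N_0$ large. From now on, constants may depend on $\nu,\eta,N_0$.

\begin{step}\label{ladder}
There are $(N_j,\kappa_j,\pi_j)$-spacers $X_j$, $j\ge0$, with $\pi_j\le N_{j+2}^{-\nu_p}$ and $\log\kappa_j=O(\log N_j)$. If $Y(N)=N^{o(1)}$, then $\log\kappa_j=o(\log N_j)$.
\end{step}

\begin{proof}
Let $X_0$ be a straight upward path whose length is uniform on $\{1,\dots,\lfloor\xi(N_0)\rfloor\}$. Iterating Proposition \ref{spacer}, we get
\[
\kappa_j=2^{N_0}\prod_{i=1}^j(\Upsilon(N_i)\Lambda(N_i))^{C_1},\qquad\pi_j=\frac2{\xi(N_j)}\prod_{i=1}^j\Lambda(N_i)^{C_1}.
\]
We have $\sum_{i\le j}\log N_i\le\frac{1+\eta}\eta\log N_j$ and $\Lambda(N)=N^{o(1)}$. So, if $N_0$ is large, \eqref{hyp} gives $\pi_j\le N_{j+2}^{-\nu_p}$ for all $j$, which also justifies the iteration. The bounds on $\kappa_j$ follow from $\Upsilon(N)\le CN^3$ and $\Upsilon(N)=N^{o(1)}$, respectively.
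\end{proof}

For a large integer $N$, define $m=O(\log\log N)$ by $N_{m+1}<N\le N_{m+2}$. Let $\Xi=X_0X_1\cdots X_m$ with independent $X_j$, and let $\Xi'$ be an independent copy of $\Xi$. Then $|\Xi|\le2N_m\le N/2$, and $\Xi$ is $\kappa$-admissible with $\kappa=\kappa_0\cdots\kappa_m$. By Step \ref{ladder},
\begin{equation}\label{kappa}
\kappa\le N^C,\qquad\text{and}\qquad\kappa=N^{o(1)}\ \text{ if }\ Y(N)=N^{o(1)}.
\end{equation}

\begin{step}\label{glue}
Let $\om,\om'$ be paths and let $a,b$ be positive paths, all of length at most $N$. Each of
\[
\om\,\Xi\,\Xi'^*\,\om'\qquad\text{and}\qquad(\Xi a)\wedge(\Xi'b)
\]
consists of two outer parts and $2m+2$ spacers. In both, the expected total energy between different parts is at most $Cm^2$.
\end{step}

\begin{proof}
Take two parts that can meet. If one of them is a copy of $X_0$, then their energy is at most $C$ by \eqref{sum}. Otherwise there is a $j$ such that a copy of $X_j$ lies strictly between them and one of them has length at most $N_{j+2}$. To see this for the first path, note that one of the two parts is an outer part, say $\om$. Take $j=i-1$ if the other part is the $X_i$ in $\Xi$, and $j=m$ if it comes after $\Xi$. In the second path the two parts lie on opposite sides of the tip. Take one that has at least as many parts between itself and the tip as the other, and use its inner neighbor.

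Condition on everything except this copy of $X_j$. A given pair of monomers meets for at most one value of $L(X_j)$. By \eqref{sum}, the expected energy is at most $C\pi_jN_{j+2}^{\nu_p}\le C$.
\end{proof}

\begin{step}\label{first}
$F(N)=O(\log N)$, and $\kappa=N^{o(1)}$.
\end{step}

\begin{proof}
The bridge $S=\Xi\,\Xi'^*$ has length at most $4N_m\le N$, and $\P(S=b)\le\kappa^2w(b)$ for every bridge $b$, by \eqref{adm}. By \eqref{tame} and \eqref{kappa}, $S$ is tame with probability tending to $1$. It ends with a copy of $X_0$, so it visits its top level only once.

Let $\mathcal M$ be the largest number of positions, in a path of length at most $3N$, of a segment that is a non-empty tame bridge of length at most $4N_m$ and visits its top level only once. By Step \ref{glue} and Markov's inequality, for any $\om,\om'$ of length at most $N$, with probability at least $\frac12$ the bridge $S$ is tame and $w(\om S\om')\ge e^{-Cm^2}w(\om)w(S)w(\om')$. Summing over $\om,\om'$, we obtain
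\begin{equation}\label{double}
\chi(N)^2\le2\kappa^2e^{Cm^2}\mathcal M\,\chi(3N).
\end{equation}
Since $\log\chi(N)=N^{o(1)}$, iteration along $N,3N,9N,\dots$ shows that, for any $\lambda>0$,
\begin{equation}\label{iterate}
\chi(N)^2\le N^{\lambda+o(1)}\chi(3N)\ \text{ as }N\to\infty\quad\Longrightarrow\quad\chi(N)\le N^{\lambda+o(1)}.
\end{equation}
With $\mathcal M\le9N^2$ and $\kappa\le N^C$, this yields $F(N)=O(\log N)$. So Proposition \ref{propY} applies, and \eqref{kappa} gives $\kappa=N^{o(1)}$.
\end{proof}

\begin{step}\label{upper}
$\chi(N)\le N^{1+(2\alpha-1)/(1+\eta)+o(1)}$.
\end{step}

\begin{proof}
We improve the bound on $\mathcal M$. Consider the segments $[s,t]$ counted by $\mathcal M$ whose length lies in $[T,2T)$, where $T\le4N_m$ is a power of $2$. The interval $(s,t]$ contains a multiple $u$ of $T$. Then $s$ is the last visit to its level before $u$, and $t$ is the first visit to its level from $u$ onwards. By tameness, both levels are within $\Lambda\xi(2T)$ of the level at time $u$. Since $\alpha>\frac12$, we get
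\[
\mathcal M\le\sum_T\frac{3N}T\big(\Lambda\xi(2T)+1\big)^2\le N^{1+o(1)}N_m^{2\alpha-1}.
\]
As $N_m\le N^{1/(1+\eta)}$, the claim follows from \eqref{double}, \eqref{iterate} and Step \ref{first}.
\end{proof}

\begin{step}\label{lower}
$\chi(3N)\ge\xi(N)^2N^{-o(1)}$.
\end{step}

\begin{proof}
The path $(\Xi a)\wedge(\Xi'b)$ in Step \ref{glue} has length at most $3N$ and determines its two arms. Given the arm $\Xi a$, the possible values of $\Xi$ are initial products of one sequence of irreducible bridges. The same holds for $\Xi'$. So Step \ref{glue}, Markov's inequality and \eqref{adm} give
\begin{equation}\label{fisher}
\Theta(N)^2\le2\kappa^2e^{Cm^2}\chi(3N)=N^{o(1)}\chi(3N).
\end{equation}
We bound $\Theta(N)$ from below by a standard argument of Simon--Lieb type. Put $M=N/\Lambda$, and let $\Theta_x$ be the sum of $w(a)e^{-|a|/M}$ over all positive paths $a$ that end at $x$. Cutting a bridge of height $kx$ at its last visits to $x,2x,\dots$ gives $\Phi_{kx}(M)\le\Theta_x^k$. Hence $\Theta_x\ge e^{-x/\xi(M)}\ge1/e$ for $1\le x\le\xi(M)$. Since $F(n)\le2nF(N)/N$ for $n\ge N$, the paths longer than $N$ contribute at most $1$ to $\sum_x\Theta_x$. As $\xi(M)\ge\xi(N)/\Lambda$, we get $\Theta(N)\ge\lfloor\xi(N)/\Lambda\rfloor/e-1$. Now use \eqref{hyp} and \eqref{fisher}.
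\end{proof}

Steps \ref{upper}--\ref{lower} give $2\alpha-1\le(2\alpha-1)/(1+\eta)$, which is impossible since $\alpha>\frac12$. So \eqref{hyp} is false, and Proposition \ref{propxi} is proved.\qed

\subsection{Completion of the proof of Theorems \ref{thm2}--\ref{thm3}}\label{sec54}

For any path $\om$, either $\om$ or $\bar\om$ has a segment that is a bridge of height $\diam(\om)$. So \eqref{tame} with $N=n$ gives
\[
\Q_n\big(\diam>\Lambda(n)\xi(n)\big)\le2e^{-\log^2n}
\]
for large $n$. By Proposition \ref{propxi} and the monotonicity of $\xi$, there are integers $n_k\to\infty$ with $\Lambda(n_k)\xi(n_k)\le n_k^{\nu_p+o(1)}$. Since $|\om_n|-1\le\diam\le n$, this proves the upper bounds in Theorem \ref{thm2}(ii--iii) and the second assertion of Theorem \ref{thm3}. Together with Theorem \ref{thm2}(i), it also proves \eqref{main}.

Finally, fix $\eps>0$. Since $\nu_p<1$, Proposition \ref{propxi} provides an $M$ with $\xi(M)\le\eps M/2$. By \eqref{xi}, the bridges of length at most $n$ and height at least $\eps n$ have weight at most $ne^{n/M-\eps n/\xi(M)}\le ne^{-n/M}$. Hence
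\[
\Q_n(\diam\ge\eps n)\le2n^2e^{2F(n)-n/M}=e^{-n/M+o(n)},
\]
which is the first assertion of Theorem \ref{thm3}.\qed

\end{document}
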